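\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Real}{{\rm Re}\,}
\newcommand{\Imag}{{\rm Im}\,}
\newcommand{\GeV}{\,{\rm GeV}}
\begin{document}

\title{\bf\boldmath The weak angle $\gamma$ from one-particle inclusive
$B^0_s\to D_sX$ decays without hadronic input}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We derive a closed formula for $\tan(\gamma+\phi_s)$ in terms of two weighted
observables of one-particle inclusive $B^0_s\to D_sX$ decays, a time integrated
CP asymmetry and a mean flight length. The formula contains no hadronic
parameter. It holds to all orders in QCD and QED and for arbitrary strong
phases. It uses the $D_s$ momentum, the flight vector of the $B^0_s$ and its
initial flavour. Neither $X$ nor the $B^0_s$ momentum has to be reconstructed,
and the oscillations need not be resolved. We also show that the unweighted rates
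studied so far leave $\gamma$ almost unconstrained unless a model is used. We
estimate both signals to be of order $10^{-3}$, so that very large samples are
needed.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Beneke, Buchalla and Dunietz \cite{BBD} showed that inclusive decays of neutral
$B$ mesons have sizable mixing induced CP asymmetries, see also \cite{Dun98}.
In their approach the flavour content of the whole final state is identified, and
a dilution factor is computed from quark-hadron duality. One-particle inclusive
decays \cite{CMS,Calmet} avoid the first requirement at the price of a
hadronization model. For $B^0_s\to D_sX$, Calmet \cite{Calmet} obtained the time
integrated asymmetry $1.4\times10^{-4}\sin\gamma$. The coefficient depends on
fitted form factors, and the underlying rates are uncertain by up to $30\%$.

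Clean determinations of $\gamma$ from $B^0_s$ decays have so far relied on
reconstructed final states. The standard example is $D_s^\mp K^\pm$
\cite{ADK,Dun95}. A sum over states can be treated with a coherence factor
\cite{AS}, as LHCb has done for $D_s^\mp K^\pm\pi^\pm\pi^\mp$ \cite{LHCbKpp}.
When particles are missed, the decay time is usually inferred with a simulated
momentum correction, the $k$-factor \cite{review}, which again depends on a decay
model.

In this paper we remove all model dependence from the one-particle inclusive
method. There are two steps. The first is to use the upper end of the $D_s$
spectrum, a region proposed earlier for measuring $|V_{ub}|$ \cite{Aleksan}. There
the interference term has a single weak phase, whatever the composition of $X$.
The second is an identity which gives the moments of the decay time in exactly
this region without knowledge of the $B^0_s$ momentum. Mathematically it is a form
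of Cormack's inversion of the Radon transform \cite{Cormack}, and we give a short
direct proof. Weights whose averages do not depend on the boost of the parent have
been used for mass measurements in \cite{KSSY}. To our knowledge, the resulting
determination of $\gamma$, equation (\ref{main}), is new.

Section \ref{defs} fixes the notation. In section \ref{formalism} we explain why
the unweighted rates are not sufficient, derive the result and estimate the size
of the signal. Its scope and limitations are discussed in section \ref{disc}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definitions}\label{defs}

We write $B$ for $B^0_s$, $M=5.367\GeV$ for its mass and $m=1.968\GeV$ for the
$D_s$ mass. With $CP|B\rangle=|\bar B\rangle$, the mass eigenstates are
$p|B\rangle\pm q|\bar B\rangle$, the upper sign denoting the light one. The mixing
parameters are
\begin{equation}
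x=\frac{M_H-M_L}{\Gamma}\simeq27,\qquad
y=\frac{\Gamma_L-\Gamma_H}{2\Gamma}\simeq0.06,\qquad
\rho=\left|\frac qp\right| ,
\end{equation}
where $\Gamma$ is the mean width. Our $y$ is $-1/2$ times that of \cite{Calmet}.
With $\lambda_q=V_{qb}V_{qs}^*$ we define the weak phases by
\begin{equation}\label{phases}
\frac{\lambda_u}{\lambda_c}=r\,e^{-i\gamma},\qquad
\frac qp\,\frac{\lambda_c}{\lambda_c^*}=\rho\,e^{-i\phi_s},\qquad
\theta=\gamma+\phi_s .
\end{equation}
Here $r\simeq0.02$, and $\gamma$ agrees with the usual angle of the unitarity
triangle to better than $0.1^\circ$. In the Standard Model
$\phi_s\simeq-2r\sin\gamma$. We treat $x$, $y$, $\Gamma$, $\rho$ and $\phi_s$ as
measured quantities.

The decay amplitudes $A_f=\langle f|H_{eff}|B\rangle$ and
$\bar A_f=\langle f|H_{eff}|\bar B\rangle$ are taken to first order in the
effective weak Hamiltonian of the Standard Model. Strong and electromagnetic
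interactions are kept to all orders. We use their conservation of flavour, CP and
angular momentum.

Let $E$ and $P=\sqrt{E^2-m^2}$ be the energy and momentum of the $D_s$ in the $B$
rest frame, so that
\begin{equation}\label{MX}
M_X^2=M^2+m^2-2ME .
\end{equation}
For a real weight $h(E)$ we set
\begin{equation}
\Gamma_{11}^\pm=\sum_f h\,|A_f|^2,\qquad
\Gamma_{22}^\pm=\sum_f h\,|\bar A_f|^2,\qquad
T_\pm=\frac{q}{p\rho}\sum_f h\,A_f^*\bar A_f .
\end{equation}
The sums run over all $f=D_s^\pm X$ and include phase space.

The states evolve as $B(t)=g_+B+(q/p)g_-\bar B$ and
$\bar B(t)=g_+\bar B+(p/q)g_-B$, where
\begin{align}
|g_\pm|^2&=\tfrac12e^{-\Gamma t}\,(\cosh y\Gamma t\pm\cos x\Gamma t),\nonumber\\
g_+^*g_-&=\tfrac12e^{-\Gamma t}\,(-\sinh y\Gamma t+i\sin x\Gamma t).
\end{align}
The weighted rates $R_\pm$ of an initial $B$ and $\bar R_\pm$ of an initial
$\bar B$ are therefore
\begin{align}
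\rho^{-1}e^{\Gamma t}R_\pm&=a_\pm\cosh y\Gamma t+b_\pm\cos x\Gamma t
-\Real T_\pm\sinh y\Gamma t-\Imag T_\pm\sin x\Gamma t,\nonumber\\
\rho\,e^{\Gamma t}\bar R_\pm&=a_\pm\cosh y\Gamma t-b_\pm\cos x\Gamma t
-\Real T_\pm\sinh y\Gamma t+\Imag T_\pm\sin x\Gamma t,
\label{rates}
\end{align}
with $a_\pm=\frac12(\rho^{-1}\Gamma_{11}^\pm+\rho\,\Gamma_{22}^\pm)$ and
$b_\pm=\frac12(\rho^{-1}\Gamma_{11}^\pm-\rho\,\Gamma_{22}^\pm)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{CP asymmetries in weighted one-particle inclusive decays}
\label{formalism}

We first determine the exact dependence of $T_\pm$ on the weak phases. A $\bar B$
decays to states of strangeness $S=+1$ or $0$, and a $B$ to states with $S=-1$ or
$0$. Only $S=0$ contributes to $T_\pm$, so we need the $b\to s$ part of the
Hamiltonian,
\begin{equation}
H_{eff}=\sum_{i=1,2,c,u}\xi_iO_i+{\rm h.c.},\qquad
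\xi_1=V_{cb}V_{us}^*,\quad \xi_2=V_{ub}V_{cs}^*,\quad \xi_{c,u}=\lambda_{c,u}.
\end{equation}
The operators $O_1$ and $O_2$ mediate $b\to c\bar us$ and $b\to u\bar cs$. The
operators $O_c$ and $O_u$ conserve charm and include all penguin operators. Wilson
coefficients are absorbed in the $O_i$, and CP maps $O_i$ to $O_i^\dagger$. Then
\begin{equation}
A_f^*\bar A_f=\sum_{i,j}\xi_i\xi_j\,H_{ij}(f),\qquad
H_{ij}(f)=\langle B|O_i|f\rangle\langle f|O_j|\bar B\rangle .
\end{equation}
If $f$ has charm $C=\pm1$, only $\{i,j\}=\{1,2\}$ contributes, with the factor
$\xi_1\xi_2=\lambda_c\lambda_u$. If $C=0$, then $i,j\in\{c,u\}$. For the CP
conjugate state $\bar f$ we have
\begin{equation}
H_{ij}(\bar f)=\langle\bar B|O_i^\dagger|f\rangle\langle f|O_j^\dagger|B\rangle
=H_{ji}(f)^* .
\end{equation}
Since $\xi_i\xi_j$ is symmetric, the hadronic coefficient of each CKM factor is
complex conjugated when $D_s^+$ is replaced by $D_s^-$. Using (\ref{phases}) we
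obtain
\begin{align}
T_+&=e^{-i\phi_s}\left(c+u\,e^{-i\gamma}+v\,e^{-2i\gamma}\right),\nonumber\\
T_-&=e^{-i\phi_s}\left(c^*+u^*e^{-i\gamma}+v^*e^{-2i\gamma}\right).
\label{general}
\end{align}
The hadronic numbers $c$, $u$ and $v$ depend on $h$ and may carry strong phases.
The terms $c$ and $v$ come entirely from final states with $C=S=0$.

%--------------------------------------------------------------------
\subsection{The unweighted rates}\label{nogo}

Reference \cite{Calmet} takes $h=1$, neglects penguin operators and direct CP
violation, and has $v=0$ and real $c$ and $u$ of equal sign. In units of $\Gamma$
its numbers are
\begin{equation}\label{numbers}
|c|=4.93\%,\quad |u|=0.095\%,\quad
\Gamma_{11}^+=3.3\%,\quad\Gamma_{22}^+=64.9\% .
\end{equation}
It also sets $\phi_s=0$, which is not a small approximation here. The asymmetry is
proportional to
\begin{equation}
-\Imag T_\pm=c\sin\phi_s+u\sin(\gamma+\phi_s)\simeq(u-2rc)\sin\gamma ,
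\end{equation}
and $2rc/u\simeq2$. The omitted term is thus larger than the one retained and has
the opposite sign. This is the cancellation between double and single charm states
known from \cite{BBD,Dun98}.

Restoring $\phi_s$ does not make $\gamma$ measurable. Keep $v=0$ and $\phi_s$
fixed, choose any $\gamma'$ with $\sin\gamma'\neq0$, and put
\begin{equation}\label{repar}
u'=u\,\frac{\sin\gamma}{\sin\gamma'},\qquad
c'=c+u\cos\gamma-u'\cos\gamma' .
\end{equation}
Both $T_+$ and $T_-$ are unchanged, and so are all four rates (\ref{rates}). This
is the reparametrization invariance familiar from exclusive decays \cite{repar}.

It remains to check that the primed numbers can arise from amplitudes. Let
$g=(\Gamma_{11}^+\Gamma_{22}^+)^{1/2}$ and suppose that $|c'|+|u'|\le g$. Assign
the fraction $|c'|/g$ of both $\Gamma_{11}^+$ and $\Gamma_{22}^+$ to $C=0$ states
and the rest to $C=1$ states. The two $2\times2$ matrices with these diagonal
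entries and off-diagonal entries $c'$ and $u'$ are positive semidefinite. Each is
therefore the Gram matrix of a pair of amplitude vectors $(A_f),(\bar A_f)$. The
amplitudes for $D_s^-X$ follow from CP. Now (\ref{repar}) gives
\begin{equation}
|c'|+|u'|\le|c|+|u|+\frac{2|u|}{|\sin\gamma'|},
\end{equation}
and (\ref{numbers}) gives $g=14.6\%$. Hence, for rates of this size, flavour
selection rules, CP and positivity allow every $\gamma'$ with
$|\sin\gamma'|\ge0.02$. To do better without a model we have to eliminate $c$.

%--------------------------------------------------------------------
\subsection{The region below the double charm threshold}\label{endpoint}

If $D_s^+X$ has $C=S=0$, then $X$ has the quantum numbers of the $D_s^-$. The
lightest such state is the $D_s^-$ itself, so $M_X\ge m$. By (\ref{MX}) this means
$E\le M/2$. For any weight which vanishes for $E\le M/2$, all states with $C=S=0$
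drop out and (\ref{general}) becomes
\begin{equation}\label{clean}
T_+=u\,e^{-i\theta},\qquad T_-=u^*e^{-i\theta}.
\end{equation}
Consequently
\begin{equation}\label{product}
T_+T_-=|u|^2e^{-2i\theta},\qquad T_++T_-=2\,(\Real u)\,e^{-i\theta}.
\end{equation}
The first relation has the same form as for a single final state
\cite{ADK,Dun95}, but here it holds for the sum over all $X$. This sum includes
$b\to c\bar ud$ and semileptonic decays, which enter only $a_\pm$ and $b_\pm$. It
also includes radiated photons and feed-down from excited $D_s$ states, which
change $u$ but not the form of (\ref{clean}). The bound $M/2$ cannot be lowered,
since the CP eigenstate $D_s^+D_s^-$ contributes to $c$ at $E=M/2$.

It is convenient to go slightly further and require $M_X<m_{D^0}$, that is
\begin{equation}\label{E0}
E>E_0=\frac{M^2+m^2-m_{D^0}^2}{2M}=2.720\GeV .
\end{equation}
Then $X$ carries no charm at all. Every contributing amplitude has a single CKM
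factor, so there is no direct CP violation:
\begin{equation}\label{nodirect}
\Gamma_{11}^+=\Gamma_{22}^-,\qquad\Gamma_{22}^+=\Gamma_{11}^- .
\end{equation}

%--------------------------------------------------------------------
\subsection{Decay time moments without the $B$ momentum}\label{kin}

Equation (\ref{product}) is not yet usable, because neither $E$ nor $t$ is known
for a one-particle inclusive event. One observes the flight length $L$ of the $B$
and the components $P_\parallel$ and $P_\perp$ of the $D_s$ momentum with respect
to the flight direction. Let $Y$ be the unknown rapidity of the $B$ and $\eta$ the
rapidity of the $D_s$ along this direction:
\begin{equation}
L=t\sinh Y,\qquad m_\perp^2=m^2+P_\perp^2,\qquad P_\parallel=m_\perp\sinh\eta .
\end{equation}

For the moment let $E_0\ge m$ be arbitrary. Define $\psi=\arccos(E_0/m_\perp)$ if
$m_\perp>E_0$, and $\psi=0$ otherwise. To a function $G(z)$ which is holomorphic
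for $\Real z>0$ we associate the event weight
\begin{equation}\label{W}
W[G]=\frac12\int_{-\psi}^{\psi}d\chi\;G(\eta+i\chi).
\end{equation}
It depends on observed quantities only. We now compute its average over the decay
angle at fixed $E$, $t$ and $Y$. The $B$ has no spin and $X$ is summed over, so
the $D_s$ is emitted isotropically. Its rest frame momentum component $\ell$ along
the flight direction is thus uniform in $[-P,P]$, and
\begin{equation}
m_\perp^2=E^2-\ell^2,\qquad e^{\eta-Y}=\frac{m_\perp}{E-\ell}.
\end{equation}
For $E\le E_0$ the weight vanishes, since $m_\perp\le E$. For $E>E_0$,
\begin{equation}\label{avg}
\langle W[G]\rangle=\frac1{4P}\int_{-P}^{P} d\ell\int_{-\psi}^{\psi}d\chi\;
G(\eta+i\chi).
\end{equation}

Put $e=m_\perp\cos\chi$ and $j=m_\perp\sin\chi$. The point $(e,j,\ell)$ lies on a
sphere of radius $E$, and the integration region in (\ref{avg}) is the cap
$e>E_0$. The variables $(\ell,\chi)$ are cylindrical coordinates about the $\ell$
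axis, so the area element is $E\,d\ell\,d\chi$. In cylindrical coordinates about
the $e$ axis it is $E\,de\,d\varphi$, where $\varphi=\arg(\ell+ij)$. Hence
$d\ell\,d\chi=de\,d\varphi$. Moreover,
\begin{equation}\label{stereo}
e^{\eta+i\chi-Y}=\frac{e+ij}{E-\ell}=\frac{1+w}{1-w},\qquad
w=\frac{\ell+ij}{E+e}=\sqrt{\frac{E-e}{E+e}}\;e^{i\varphi}.
\end{equation}
The second equality follows on cross-multiplying and using
$e^2+j^2=E^2-\ell^2$. Thus $\eta+i\chi=Y+2\,{\rm artanh}\,w$, and at fixed $e$ the
variable $w$ runs over a circle centred at the origin.

All these circles lie in the disc $|w|^2\le(E-E_0)/(E+E_0)$, on which
$\Real(2\,{\rm artanh}\,w)\ge-{\rm arcosh}(E/E_0)$. If $\cosh Y>E/E_0$, the
function $G(Y+2\,{\rm artanh}\,w)$ is therefore holomorphic on the disc. By the
mean value theorem the $\varphi$ integral equals $2\pi G(Y)$. The remaining
integral over $E_0<e<E$ is trivial, and we find
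\begin{equation}\label{identity}
\langle W[G]\rangle=h_0(E)\,G(Y),\qquad
h_0(E)=\frac\pi2\,\frac{E-E_0}{P}\;\Theta(E-E_0).
\end{equation}
The function $h_0$ is the same for every $G$ and every $Y$. If $G$ is entire, no
condition on $Y$ is needed.

Since $L$ is fixed in the angular average, we may take $G(z)=(L/\sinh z)^n$, for
which $G(Y)=t^n$. Call the resulting weights $w_n$. With
\begin{equation}
k=\sqrt{P_\perp^2-P_0^2},\qquad P_0^2=E_0^2-m^2,
\end{equation}
we have $\sin\psi=k/m_\perp$. Using
\begin{equation}
\Real\frac1{\sinh(\eta+i\chi)}=\frac{\sinh\eta\cos\chi}{\sinh^2\eta+\sin^2\chi},
\end{equation}
the first two weights are
\begin{equation}\label{weights}
w_0=\arctan\frac{k}{E_0},\qquad w_1=L\arctan\frac{k}{P_\parallel}
\end{equation}
for $P_\perp>P_0$, and zero otherwise.

For $E_0\ge M/2$ we have $E/E_0\le1+m^2/M^2$, so the condition on $Y$ holds for
all $B$ momenta above $3\GeV$. With $\cosh\eta_0=1+m^2/M^2$ we also have
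$|L/\sinh(\eta+i\chi)|\le t\sinh Y/\sinh(Y-\eta_0)$. For such momenta $|w_n|$ is
thus bounded by a constant times $t^n$, and all the weights have finite variance.

We can now average (\ref{identity}) over $E$, $t$ and $Y$. The distribution of $E$
and $t$ does not depend on $Y$, so the production spectrum drops out. The
expectation value of the sum of weights, per produced $B$, is
\begin{equation}\label{moments}
\Big\langle\sum_{D_s^\pm}w_n\Big\rangle=\int_0^\infty dt\;t^n\,R_\pm(t),
\end{equation}
and likewise for $\bar B$. Here $R_\pm$ is the rate (\ref{rates}) with $h=h_0$. The
factor $h_0$ imposes the restriction $E>E_0$ of section \ref{endpoint} exactly,
although $E$ is never measured.

%--------------------------------------------------------------------
\subsection{The weak phase}\label{result}

We take $E_0$ from (\ref{E0}), so that $P_0=1.878\GeV$, and add the two $D_s$
charges. Let $N_n$ be the sum of the weights $w_n$ per produced $B$, multiplied by
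$\rho^{-1}$. Let $\bar N_n$ be the sum per produced $\bar B$, multiplied by $\rho$.
Our two observables are
\begin{equation}\label{obs}
{\cal A}=\frac{N_0-\bar N_0}{N_0+\bar N_0},\qquad
\delta=\frac{1+y^2}{1-y^2}-\Gamma\,\frac{N_1+\bar N_1}{N_0+\bar N_0}.
\end{equation}
The first is a time integrated CP asymmetry. The second is the shift of the mean
decay time from its value in flavour specific decays, in units of $1/\Gamma$.

Put $a=a_++a_-$. Equations (\ref{nodirect}) and (\ref{product}) give
\begin{equation}
b_++b_-=\epsilon\,a,\qquad T_++T_-=a\,d\,e^{-i\theta},
\end{equation}
where
\begin{equation}
\epsilon=\frac{1-\rho^2}{1+\rho^2},\qquad d=\frac{2\,\Real u}{a}.
\end{equation}
Apart from the normalization $a$, the hadronic physics is contained in the one
real number $d$. Inserting (\ref{rates}) in (\ref{moments}), we find
\begin{align}
N_0+\bar N_0&=\frac{2a}{\Gamma}\,\frac{1-yd\cos\theta}{1-y^2},\nonumber\\
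N_0-\bar N_0&=\frac{2a}{\Gamma}\,\frac{\epsilon+xd\sin\theta}{1+x^2},\\
N_1+\bar N_1&=\frac{2a}{\Gamma^2}\,\frac{1+y^2-2yd\cos\theta}{(1-y^2)^2},\nonumber
\end{align}
and therefore
\begin{equation}\label{Adelta}
\delta=\frac{yd\cos\theta}{1-yd\cos\theta},\qquad
{\cal A}=\frac{1-y^2}{1+x^2}\,(1+\delta)\,(\epsilon+xd\sin\theta).
\end{equation}
Provided $d\neq0$, we can eliminate it and arrive at our main result,
\begin{equation}\label{main}
\boxed{\;\tan(\gamma+\phi_s)=\frac{y}{x\,\delta}
\left[\frac{1+x^2}{1-y^2}\,{\cal A}-\epsilon\,(1+\delta)\right].\;}
\end{equation}
In the Standard Model $\epsilon\simeq10^{-5}$, and the right hand side is close to
$xy\,{\cal A}/\delta$. As in the exclusive method, the phase is fixed modulo $\pi$.

Two variants follow from the same identity. First, the lower limit on the $B$
momentum can be dropped if $B$ and $\bar B$ have the same production spectrum. The
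entire functions $G=L$ and $G=\sinh z$ give the weights $Lw_0$ and
$kP_\parallel/m_\perp^2$, with averages $h_0\,t\sinh Y$ and $h_0\sinh Y$. The mean
of $\sinh Y$ cancels in the ratio of their sums, which can replace
$(N_1+\bar N_1)/(N_0+\bar N_0)$ in (\ref{obs}).

Second, each rate in (\ref{rates}) is a combination of four exponentials
$e^{-\mu_kt}$, with $\mu_k=\Gamma(1\pm y)$ and $\Gamma(1\pm ix)$. The moments
$n=0,\dots,3$ determine their coefficients, because the matrix $\mu_k^{-n-1}$ is of
Vandermonde type. One initial flavour thus suffices to obtain $\arg T_+$ and
$\arg T_-$, and the first relation in (\ref{product}) gives $\theta$ whenever
$u\neq0$. This version needs neither $\rho$, nor the number of produced mesons,
nor (\ref{nodirect}). It can be used down to $E_0=M/2$.

%--------------------------------------------------------------------
\subsection{Size of the signal}\label{size}

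The value of $d$ governs the statistical precision but does not enter
(\ref{main}). What follows is only an estimate, and nothing above depends on it.
We use colour allowed factorization with unit Wilson coefficient, keep the leading
power for $M_X^2\sim M\Lambda_{QCD}$, and consider directly produced $D_s$ mesons.

The amplitude $\bar A_f$ is then proportional to
$f_+\langle X|(\bar su)_{V-A}|0\rangle$, where $f_+$ is the $B_s\to D_s$ form
factor at maximal recoil. The amplitude $A_f$ is proportional to
$f_{D_s}\langle X|(\bar bu)_{V-A}|B\rangle$. The sum over $X$ of $A_f^*\bar A_f$ is
the spectral function of the correlator used in light-cone sum rules with $B$ meson
distribution amplitudes \cite{LCSR}.

Let $n$ be the light-like direction of $X$, $\bar n$ the opposite one, and
$\hat P=(M^2-m^2)/2M$. Cutting the $u$ quark line and contracting with the two
$D_s$ matrix elements gives, up to a sign,
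\begin{equation}
4f_+f_{D_s}M^2\hat P\;\;\bar s\,(\bar n\cdot\gamma)(1-\gamma_5)\,b\;\;
2\pi\,\delta(M_X^2-2\hat P\omega),
\end{equation}
where $\omega$ is the light-cone momentum of the strange quark. The matrix element
of this operator has modulus $f_{B_s}M\phi_-(\omega)$, with $\phi_-$ the
distribution amplitude of \cite{GN}. Including the factor
$G_F^2|\lambda_u\lambda_c|/2$ and the phase space
$\hat P\,dM_X^2/(16\pi^2M^2)$, we get
\begin{equation}\label{spectrum}
\left|\frac{du}{dM_X^2}\right|\simeq\frac{G_F^2|\lambda_u\lambda_c|}{8\pi}\,
\hat PM f_{D_s}f_{B_s}f_+\;\phi_-\!\left(\frac{M_X^2}{2\hat P}\right).
\end{equation}
The interference is thus concentrated at $M_X^2$ of order $2\GeV^2$ and below, so
most of it lies under the double charm threshold.

The normalization $a$ is dominated by $b\to c$ decays into three colours of light
quarks and two lepton flavours, with spectrum
$5G_F^2|V_{cb}|^2\hat P^3f_+^2/(24\pi^3)$. Since $h_0\propto m_{D^0}^2-M_X^2$ at
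leading power,
\begin{equation}
|d|\simeq\frac{6\pi^2}{5}\,\frac{|\lambda_u\lambda_c|}{|V_{cb}|^2}\,
\frac{Mf_{D_s}f_{B_s}}{\hat P^2f_+}\;
\frac2{\omega_0}\int_0^{\omega_0}d\omega
\left(1-\frac\omega{\omega_0}\right)\phi_-(\omega),
\end{equation}
where $\omega_0=m_{D^0}^2/2\hat P=0.75\GeV$. We take
$|\lambda_u\lambda_c|/|V_{cb}|^2=0.02$, $f_{D_s}=0.25\GeV$, $f_{B_s}=0.23\GeV$,
$f_+=0.67$ and $\phi_-=e^{-\omega/\lambda_B}/\lambda_B$ with $\lambda_B=0.45\GeV$.
This gives $|d|\simeq0.03$.

The same approximation overestimates the $B_s\to K$ form factor by about a factor
of two, and we have left out feed-down from $D_s^*$. We therefore regard
$|d|\sim0.01$--$0.03$ as plausible. By (\ref{Adelta}) this corresponds to
\begin{equation}\label{signal}
|{\cal A}|\sim(4\mbox{--}11)\times10^{-4}\,|\sin\theta|,\qquad
|\delta|\sim(6\mbox{--}18)\times10^{-4}\,|\cos\theta| .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
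\section{Discussion of the results}\label{disc}

The derivation of (\ref{main}) uses no factorization, duality, heavy quark
expansion or approximate flavour symmetry. Penguin operators do not contribute.
The corrections are of second order in the weak decay interaction, and new physics
in the mixing is absorbed in the measured mixing parameters. The one-particle
inclusive method thereby reaches the theoretical accuracy of
$B^0_s\to D_s^\mp K^\pm$. In contrast to \cite{BBD,Calmet}, the dilution factor is
not calculated. It is eliminated through the width difference, whose sensitivity
to weak phases was pointed out in \cite{Dun95}. The result must not depend on
$P_0$ when this is raised, which provides a test on data.

The gain is theoretical and not statistical. Both signals (\ref{signal}) are of
order $10^{-3}$, so a $10\%$ measurement needs at least $10^8$ selected decays,
even with perfect tagging. We do not expect this to compete with the present LHCb
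average $\gamma=(63.2^{+2.3}_{-2.2})^\circ$ \cite{LHCbgamma}.

The main reason for the small value of $d$ is the dilution by flavour specific
decays. It can be reduced by observing a second particle. Sections \ref{endpoint}
to \ref{result} remain valid if the $D_s^\pm$ is replaced by a pair
$D_s^\pm K^\mp$ with the kaon coming from the $B$ vertex. Then $m$ is the
invariant mass of the pair, and $E_0$ is the larger of $m$ and the expression in
(\ref{E0}). The recoiling system again carries no charm, and (\ref{identity})
holds at each value of $m$.

We have assumed an ideal measurement. The $B$ decay vertex must be found, for
which the charged system $X$ always supplies a track. A known efficiency can be
divided out of the weights if it depends only on the $D_s$ and the flight vector
and does not vanish in the selected region. This includes short decay times, to
which ${\cal A}$ is particularly sensitive. The flavour tagging must be
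calibrated, and $D_s$ mesons from other parents must be subtracted. Finally,
$D_s^+D_s^-$ events extend up to $P_\perp=1.824\GeV$, which is only
$54\,{\rm MeV}$ below $P_0$. A finite resolution may therefore call for a higher
value of $P_0$. We have not studied these effects quantitatively.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}

The unweighted $B^0_s\to D_sX$ rates determine $\gamma$ only within a hadronic
model. With the weights (\ref{weights}), the same decays give $\gamma+\phi_s$
modulo $\pi$ through the closed formula (\ref{main}). It holds for any composition
of $X$ and any strong phases, and it requires neither the momentum nor the
production spectrum of the $B^0_s$. The hadronic uncertainty of the one-particle
inclusive method is thus removed, and the remaining limitations are experimental.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
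\end{document}
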